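\documentclass[12pt,letterpaper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage{enumitem}
\usepackage{float}
\renewcommand{\baselinestretch}{1.15}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\tE}{\widetilde{\mathbb E}}
\newcommand{\tPr}{\widetilde{\Pr}}
\newcommand{\T}{\mathcal T}
\newcommand{\F}{\mathcal F}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\const}{\mathrm{const}}

\begin{document}

\title{Optimal Ordering and Index Rules in Multi-Battle Team Contests}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
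In which order should the heterogeneous battles of a majority-rule team contest be played to maximize expected output? We answer this question, left open by Chen, Gao, Lu, and Wang (2026). Give each battle an index: the curvature of its output response divided by the variance of its outcome. Under a quadratic technology, increasing index order is optimal among all schedules and public disclosure policies, including those that react to earlier results. No other convex technology admits an exact index, and under mild regularity each of them makes the ordering problem NP-hard. For every convex technology, however, a polynomial-time scheme finds a schedule with logarithmically many rounds that captures nearly all of the gain from the best order, provided winning odds are bounded. In large contests the index reappears. With positive battle prizes its total loss vanishes for every technology, convex or not. With no battle prizes, a power technology, and teams that are balanced on average, it is asymptotically optimal exactly when the exponent is at most three.
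\end{abstract}

\section{Introduction}\label{sec:intro}

The battles that make up a team contest are seldom alike. A cup tie pairs stars in one match and reserves in another, and a legislative election combines marginal districts with safe ones. An organizer who can change neither the prizes nor the pairings usually still controls the calendar. She must decide which battle opens the contest, which closes it, and whether to revise the plan as results come in.

For expenditure these decisions are immaterial \citep{flp}. \citet{cglw} show that timing does matter for output once the technology that converts expenditure into output is nonlinear. If the technology is concave, all battles should be held at once. If it is convex, so that output costs are concave, they should be held one at a time and every result announced. Their comparison requires one schedule to give every battle at least as much information as the other, and no two distinct orders are related in this way. They close by posing the optimal ordering of heterogeneous battles as an open problem. That problem is the subject of this paper.

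Every battle both uses and supplies information. Its players gain from knowing earlier results, and the output this yields depends on the curvature of the battle's response to incentives. Its own result informs later players, and the amount they learn depends on how uncertain that result was. The first consideration argues for playing the battle late, the second for playing it early. The two are summarized by the index
\[
\frac{\text{curvature of the battle's output response}}
{\text{variance of the battle's outcome}} .
\]
Playing battles in increasing index order puts close and unresponsive battles first, and lopsided and responsive battles last.

We establish four results. First, under a quadratic technology the index order is exactly optimal, for any number of battles and any prizes and ability distributions (Theorem~\ref{thm:index}). Partial disclosure, randomization, and rescheduling in light of earlier results cannot improve on it.

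Second, exact solvability by an index characterizes the quadratic technologies (Theorem~\ref{thm:hard}). Under every other convex technology, the proper order of two battles can depend on a third, and rescheduling can be strictly valuable. Subject to a mild regularity condition, finding an optimal order is NP-hard for each such technology separately.

Third, the general problem can nevertheless be solved to any fixed accuracy (Theorem~\ref{thm:scheme}). For every convex technology and every contest with $N$ battles and bounded winning odds, we compute in polynomial time a randomized schedule that obtains a fraction $1-\eta$ of the gain of the best order over simultaneous play. The schedule has $O(\log N)$ rounds, and this order cannot be reduced. The key is an inequality stating that two battles with similar odds supply information of similar value, with a ratio that depends neither on the technology nor on the size of the contest.

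Fourth, the index is asymptotically optimal far beyond the quadratic case. With fixed positive battle prizes, a design based on it falls short of the best adaptive design by $O(\log N/\sqrt N)$ in total output (Theorem~\ref{thm:smooth}). This holds even if the technology is neither concave nor convex: battles with negative index then share an opening round, and the rest follow one at a time. With no battle prizes and the technology $y^\rho$, $\rho>1$, the index order is asymptotically optimal in all large contests with bounded heterogeneity and teams balanced on average if and only if $\rho\le3$ (Theorem~\ref{thm:power}).

The closest work is \citet{cglw}, from which we take the model, the equilibrium of a single battle, and the fact that information raises a convex response. \citet{bs} compare temporal structures by the winner's effort, abstracting from player-specific heterogeneity. In \citet{fl} and \citet{kps} the teams choose their line-ups in order to win, and \citet{aglp} study a computational version of that choice. There the ordering determines who meets whom; here the pairings are fixed and the order determines only who knows what. \citet{fjkl} design the prize rule. \citet{klz} let team managers divide rewards, and the outcome variance, which they call closeness, also appears in their allocation rule.

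Our methods draw on scheduling theory. The index is an informational counterpart of the ratio rule of \citet{smith}, and we use his method of adjacent interchanges. \citet{rs} characterize the delay costs for which classical scheduling has an index, and \citet{hj} study the ratio rule under general costs. Geometric grouping and the sacrifice of a small part of the objective to create slack are standard in approximation schemes \citep[e.g.,][]{afrati}; \citet{fsz} treat sequencing with job-specific profits. In these models a job's payoff depends on its predecessors through one number, the completion time. Here it depends on the entire distribution of their wins, and rounding every winning probability slightly can change that distribution drastically. The idea of uncertainty as a budget to be spent over time appears in \citet{efk}.

Section~\ref{sec:model} sets out the model and Section~\ref{sec:example} gives an example. Section~\ref{sec:equilibrium} reduces the design problem to one about conditional probabilities. Section~\ref{sec:index} proves the index theorem and its converse, Section~\ref{sec:general} treats general convex technologies, and Section~\ref{sec:large} treats large contests. Sections~\ref{sec:extensions} and~\ref{sec:conclusion} contain extensions and concluding remarks. Longer proofs are in the Appendix.

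\section{Model}\label{sec:model}

\subsection{Teams, battles, and technology}

Teams $A$ and $B$ meet in $N=2n+1\ge3$ battles, indexed by $\T$. Each battle is fought by one player from each team, and no player fights twice. Every member of the team that wins at least $n+1$ battles receives $V>0$. The winner of battle $t$ also receives $\pi_t\ge0$. All battles are completed.

Abilities are positive, independent, and privately known, and their commonly known distributions have finite support. A risk-neutral player of ability $\alpha$ who spends $e$ bears the cost $e$ and produces output $\gamma(\alpha e)$. The higher output wins, and ties are broken evenly. The \emph{technology} $\gamma$ is continuous on $\mathbb R_+$ with $\gamma(0)=0$, and is twice continuously differentiable with $\gamma'>0$ on $\mathbb R_{++}$. We call it \emph{quadratic} if it is a polynomial of degree at most two. The designer maximizes expected total output, denoted by $TE$.

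Let $X_t=1$ if team $A$ wins battle $t$ and $X_t=0$ otherwise. Write $X_U=\sum_{t\in U}X_t$ for $U\subseteq\T$. Battle $t$ is pivotal on the event $D_t=\{X_{\T\setminus\{t\}}=n\}$.

\subsection{Schedules and disclosure}

The designer commits publicly to a \emph{design}. In each round, the design calls a nonempty block of unplayed battles and sends a public message. Both may depend on the outcomes of completed battles and on an independent randomization device. Players observe the blocks called and messages sent so far, and the battles in the current block are played simultaneously.

A design is a \emph{fixed schedule} if its sequence of blocks is set in advance. These are the designs of \citet{cglw}. A design is \emph{sequential} if every block is a singleton and the device and all past outcomes are disclosed. An \emph{order} is a fixed schedule that is sequential. We write $TE^{\mathrm{sim}}$ for output when all battles form one block, $TE^{\mathrm{fix}}$ for the supremum over fixed schedules, and $TE^{\mathrm{ad}}$ for the supremum over all designs, adaptive ones included.

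\section{Illustrative Example}\label{sec:example}

\textbf{Setup.}\quad Take three battles with known abilities, and let $\gamma(y)=y^2$, $V=1$, and $\pi_t=0$. Table~\ref{tab:battles} lists team $A$'s winning probability $\mu_t$ and the battle's expected output $w_tp^2$ when its players believe it is pivotal with probability $p$. These follow from Lemma~\ref{lem:battle} below.

\begin{table}[H]
\centering
\caption{Three heterogeneous battles.}\label{tab:battles}
\begin{tabular}{ccccc}
\hline
Battle & Abilities $(A,B)$ & $\mu_t$ & Output $w_tp^2$ & Index $w_t/[\mu_t(1-\mu_t)]$\\
\hline
1 & $(6,6)$ & $0.50$ & $24\,p^2$ & $96$\\
2 & $(30,6)$ & $0.90$ & $14.4\,p^2$ & $160$\\
3 & $(3,6)$ & $0.25$ & $4.5\,p^2$ & $24$\\
\hline
\end{tabular}
\end{table}

\noindent\textbf{Comparing orders.}\quad Battle 1 is the most productive, and one might save it for last. Table~\ref{tab:orders} shows that this is a mistake. Battle 1 is a toss-up, so its result is highly informative, whereas the result of battle 2 is largely foreseeable.

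\begin{table}[H]
\centering
\caption{Expected total output.}\label{tab:orders}
\begin{tabular}{ccccccc}
\hline
Simultaneous & $2,1,3$ & $1,2,3$ & $1,3,2$ & $2,3,1$ & $3,2,1$ & $3,1,2$\\
\hline
$16.485$ & $18.150$ & $18.510$ & $20.805$ & $21.525$ & $21.525$ & $22.965$\\
\hline
\end{tabular}
\end{table}

The index order $3,1,2$ is best. Its gain over simultaneous play is almost four times that of the reverse order.\footnote{In the three-battle example of \citet{cglw} with $\gamma(y)=y^2$, every index happens to equal $8/3$, so all six orders tie.}

\section{Equilibrium Analysis}\label{sec:equilibrium}

\subsection{Component battles}

Define
\[
\Gamma(y)=\int_0^1\gamma(yz)\,dz .
\]
Since $y\Gamma(y)=\int_0^y\gamma$, the function $\Gamma$ has one more continuous derivative than $\gamma$ on $\mathbb R_{++}$, and it is quadratic if and only if $\gamma$ is.

\begin{lemma}[Component battles; {\citealp[Lemmas 1--3]{cglw}}]\label{lem:battle}
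Suppose both players in battle $t$ gain $v>0$ from winning. The battle has a unique equilibrium. Team $A$ wins with a probability $\mu_t\in(0,1)$ that does not depend on $v$, and expected output is
\[
\phi_t(v)=\E\bigl[\gamma(vZ_t^A)+\gamma(vZ_t^B)\bigr].
\]
The variables $Z_t^A,Z_t^B\ge0$ are bounded, their laws depend only on the ability distributions, and each has a step-function density apart from a possible atom at zero. If abilities are known and equal to $a\ge b$, the player of ability $b$ wins with probability $b/(2a)$, and $\phi_t(v)=(1+b/a)\Gamma(bv)$.
\end{lemma}

At $v=0$ nobody spends. As in \citet{cglw}, team $A$ is then recorded as the winner with probability $\mu_t$. Define the \emph{outcome variance} and the \emph{output response} of battle $t$ by
\[
\sigma_t^2=\mu_t(1-\mu_t),\qquad f_t(p)=\phi_t(\pi_t+Vp),\quad p\in[0,1].
\]
If $\gamma$ is convex, so is every $f_t$.

\subsection{The overall contest}

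Let $p_t$, the \emph{pivotality} of battle $t$, be the probability of $D_t$ given the public information when $t$ is played. The next lemma carries Proposition~1 and Theorem~1 of \citet{cglw} over to adaptive designs.

\begin{lemma}[Reduction]\label{lem:reduction}
Every design has an equilibrium. In every equilibrium, the $X_t$ are independent Bernoulli variables with means $\mu_t$, independent of the device, and
\begin{equation}\label{eq:TE}
TE=\sum_{t\in\T}\E f_t(p_t),\qquad \E p_t=\Pr(D_t).
\end{equation}
Giving battle $t$ more information weakly raises $\E g(p_t)$ for every convex $g$. In particular, each design has a sequential refinement that does so for all $t$ at once. The refinement of a fixed schedule is an order.
\end{lemma}

\begin{proof}
Argue by induction on the number of unplayed battles. Suppose that in later rounds each battle $s$ is won by $A$ independently with probability $\mu_s$, whatever has happened before. The result of a current battle $t$ may then change the timing of later battles, but not the distribution of their outcomes. Each of its players therefore gains $\pi_t$ plus $V$ times the conditional probability of $D_t$ from winning. This gain is nonnegative and independent of their types. By Lemma~\ref{lem:battle} and the recording convention, $A$ wins with probability $\mu_t$, independently across the block, and expected output is $f_t(p_t)$. Conversely, playing each battle in this way is an equilibrium.

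The remaining claims follow from the tower property and Jensen's inequality. To obtain the refinement, play each block one battle at a time and disclose everything.
\end{proof}

Thus, for convex $\gamma$, some order attains $TE^{\mathrm{fix}}$. We call it an \emph{optimal order}.

\section{The Index Rule}\label{sec:index}

\subsection{Exact optimality}

For $U\subseteq\T$ let $q_U(k)=\Pr(X_U=k)$. For a function $f$ on $[0,1]$ let
\[
J_f(\mu;P_0,P_1)=(1-\mu)f(P_0)+\mu f(P_1)-f\bigl((1-\mu)P_0+\mu P_1\bigr).
\]
This is the output gained when players learn whether their pivotality is $P_0$ or $P_1$, the latter having probability $\mu$.

\begin{lemma}[Interchange]\label{lem:swap}
Let $i$ and $j$ be adjacent in an order. Let $Y$ be team $A$'s number of wins before them and $U$ the set of battles after them. Put $P_0=q_U(n-Y)$ and $P_1=q_U(n-Y-1)$. Then
\begin{equation}\label{eq:swap}
TE(\ldots,i,j,\ldots)-TE(\ldots,j,i,\ldots)
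=\E\bigl[J_{f_j}(\mu_i;P_0,P_1)-J_{f_i}(\mu_j;P_0,P_1)\bigr].
\end{equation}
The same identity holds conditionally on any history from which play continues in a fixed order.
\end{lemma}

\begin{proof}
The swap does not affect the information of any other battle. The pivotality of $j$ is $P_{X_i}$ if it follows $i$, and $(1-\mu_i)P_0+\mu_iP_1$ if it precedes $i$. The same is true with $i$ and $j$ exchanged.
\end{proof}

\begin{definition}[Index design]\label{def:index}
When $f_t$ is twice differentiable at zero, the \emph{index} of battle $t$ is
\[
I_t=\frac{f_t''(0)}{2\sigma_t^2}=\frac{V^2\,\phi_t''(\pi_t)}{2\mu_t(1-\mu_t)}.
\]
The \emph{index design} plays the battles with $I_t\le0$, if any, in one opening block. It plays the others one at a time in increasing order of $I_t$, with ties broken arbitrarily, and discloses all outcomes.
\end{definition}

\begin{theorem}[Index theorem]\label{thm:index}
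Suppose every $f_t$ is a polynomial of degree at most two, as is the case when $\gamma$ is quadratic. Then the index design attains $TE^{\mathrm{ad}}$.
\end{theorem}

\begin{proof}
Let $I_t^+=\max\{I_t,0\}$. By~\eqref{eq:TE}, every design satisfies
\begin{equation}\label{eq:positive}
TE-TE^{\mathrm{sim}}=\sum_tI_t\sigma_t^2\Var(p_t)\le\sum_tI_t^+\sigma_t^2\Var(p_t).
\end{equation}
Equality holds for the index design, because $p_t$ is constant in its opening block. Splitting that block does not change the right side. It therefore suffices to treat the case in which all $I_t\ge0$, and to show that increasing index order is then optimal. By Lemma~\ref{lem:reduction}, we need only compare it with sequential designs.

For quadratic $f$ we have $J_f(\mu;P_0,P_1)=\frac12f''\mu(1-\mu)(P_1-P_0)^2$. Hence~\eqref{eq:swap} becomes
\begin{equation}\label{eq:quadswap}
TE(\ldots,i,j,\ldots)-TE(\ldots,j,i,\ldots)=(I_j-I_i)\,\sigma_i^2\sigma_j^2\,\E(P_1-P_0)^2 .
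\end{equation}
We show by induction on the number of unplayed battles that index order is optimal after every history. Suppose the designer calls battle $i$ next. By the induction hypothesis, she does best to continue in index order whatever the result of $i$. Her continuation is then a fixed order. Move $i$ later, one position at a time, until it reaches its place in the index order. By~\eqref{eq:quadswap}, no step lowers output.
\end{proof}

The history enters~\eqref{eq:quadswap} only through a nonnegative factor common to the two battles. This is why rescheduling has no value. For $\gamma(y)=c_1y+c_2y^2$ with $c_2>0$, the ranking is also independent of all prizes. With known abilities $a\ge b$, the index is proportional to $ab(a+b)/(2a-b)$.

\subsection{Limits of exact solutions}

Say that a contest has $d$ \emph{odds bands} if the numbers $\log[\mu_t/(1-\mu_t)]$ can be covered by $d$ intervals of length one. If all $\mu_t$ lie in $[\epsilon,1-\epsilon]$, then $d$ is bounded in terms of $\epsilon$ alone.

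A statement about computation requires some numerical access to the technology. Call a nonquadratic convex $\gamma$ \emph{computable} if it is three times continuously differentiable on $\mathbb R_{++}$ and, at some rational $y_0>0$ with $\Gamma'''(y_0)\neq0$, the number $\Gamma'''(y_0)/\Gamma''(y_0)$ can be computed to $k$ binary digits in time polynomial in $k$. Examples are $y^\rho$ for rational $\rho>1$ other than $2$, and nonquadratic convex polynomials with rational coefficients.

\begin{theorem}[Converse]\label{thm:hard}
Fix any convex technology that is not quadratic.
\begin{enumerate}[leftmargin=*]
\item There are battles $i$ and $j$, and two three-battle contests that differ only in the third battle, such that $i$ precedes $j$ in every optimal order of one contest and follows $j$ in every optimal order of the other. Hence no index based on a battle's own primitives always yields an optimal order.
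\item In these contests, $TE^{\mathrm{ad}}>TE^{\mathrm{fix}}$.
\item If the technology is computable, finding an optimal order is NP-hard. This holds for contests with $V=1$, known rational abilities, rational prizes, and three odds bands.
\end{enumerate}
\end{theorem}

\begin{proof}
The proof is in Appendix~\ref{app:hard}.
\end{proof}

A nonzero third derivative makes the value of news depend on its skewness as well as its variance. An upset by team $A$ revives the contest when $A$ trails and ends it when $A$ leads, so the skewness that matters depends on the score. In part~3 this effect gives one battle an ideal position in the interior of the schedule. Reaching that position requires splitting other battles into two groups of equal total winning probability.

\section{General Convex Technologies}\label{sec:general}

Unless $\mathrm P=\mathrm{NP}$, Theorem~\ref{thm:hard} leaves approximation as the only efficient general solution. We approximate the gain over simultaneous play, which is more demanding than approximating total output.

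\begin{theorem}[Near-optimal schedules]\label{thm:scheme}
For every $d\ge1$ and $\eta\in(0,1)$ there are a constant $C$ and an algorithm with the following property. Given any contest with a convex technology and $d$ odds bands, the algorithm uses at most $N^C$ arithmetic operations and evaluations of the responses $f_t$. It returns a lottery over fixed schedules with full disclosure, each with at most $C\log N$ blocks, whose expected total output satisfies
\[
TE-TE^{\mathrm{sim}}\ge(1-\eta)\bigl(TE^{\mathrm{fix}}-TE^{\mathrm{sim}}\bigr).
\]
\end{theorem}

The constant does not depend on the technology, the prizes, or the levels of ability, and the teams need not be balanced. The lottery is drawn publicly before play, with one coin toss per battle. No realization yields more than $TE^{\mathrm{fix}}$, so by Markov's inequality a single draw obtains a fraction $1-2\eta$ of the gain with probability at least one half. Splitting its blocks gives an order that does at least as well.

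\subsection{Exchanging hidden battles}

Set $\kappa=1-\eta/4$. Partition the battles into $K=O(d/\eta)$ \emph{classes} such that, within a class, the odds $\mu_t/(1-\mu_t)$ differ by a factor of at most $\kappa^{-1/2}$. For $i$ and $j$ in the same class,
\begin{equation}\label{eq:close}
\frac{\mu_i}{\mu_j}\ge\sqrt\kappa
\qquad\text{and}\qquad
\frac{1-\mu_i}{1-\mu_j}\ge\sqrt\kappa .
\end{equation}
The \emph{profile} of a set of battles is the vector counting its members in each class.

Under a fixed schedule with full disclosure, the \emph{hidden set} of battle $t$ consists of the other battles in its own block and all battles in later blocks. If that set is $U$, the battle's gain over simultaneous play is
\[
r_t(U)=\E f_t\bigl(q_U(n-X_{\T\setminus(U\cup\{t\})})\bigr)-f_t(\Pr(D_t)).
\]
By Lemma~\ref{lem:reduction}, $r_t$ is nonnegative and weakly decreases as $U$ grows. One value of $r_t$ can be computed by convolution in $O(N^2)$ operations.

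Two large sets with the same profile can give very different values of $r_t$, since small differences in odds accumulate. The next lemma shows that a small chance of revealing a battle fully compensates for replacing it by a classmate. Because the compensation leaves no error, it can be repeated any number of times.

\begin{lemma}[Exchange]\label{lem:exchange}
Let $U\subseteq\T\setminus\{t\}$, and let $i,j\notin U\cup\{t\}$ belong to the same class. Then
\[
r_t(U\cup\{i\})\le\kappa\,r_t(U\cup\{j\})+(1-\kappa)\,r_t(U).
\]
\end{lemma}

\begin{proof}
For $i=j$ this is monotonicity. Otherwise, let $Y$ be team $A$'s number of wins outside $U\cup\{i,j,t\}$, and write $J_k(\mu)=J_{f_t}(\mu;q_U(k),q_U(k-1))$. Then
\[
r_t(U)-r_t(U\cup\{i\})=\E J_{n-Y-X_j}(\mu_i),\qquad
r_t(U)-r_t(U\cup\{j\})=\E J_{n-Y-X_i}(\mu_j).
\]
Since $f_t$ is convex, each $J_k$ is concave on $[0,1]$, and it vanishes at both endpoints. Therefore $J_k\ge0$ and, by~\eqref{eq:close},
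\[
J_k(\mu_i)\ge\min\Bigl\{\frac{\mu_i}{\mu_j},\frac{1-\mu_i}{1-\mu_j}\Bigr\}J_k(\mu_j)\ge\sqrt\kappa\,J_k(\mu_j).
\]
Also $\Pr(X_j=x)\ge\sqrt\kappa\Pr(X_i=x)$ for $x=0,1$, and $Y$ is independent of $X_i$ and $X_j$. Hence $r_t(U)-r_t(U\cup\{i\})\ge\kappa[r_t(U)-r_t(U\cup\{j\})]$, which is the claim.
\end{proof}

Fix $t$ and list the members of each class other than $t$ in some order. Let $\mathcal L(\mathbf k)$ consist of the first $k_c$ battles on list $c$, for every class $c$. Let $\Bin(\mathbf k,\lambda)$ denote a vector of independent binomial variables with $k_c$ trials and success probability $\lambda$.

\begin{lemma}[Replacement]\label{lem:replace}
For any choice of lists and any $U\subseteq\T\setminus\{t\}$ with profile $\mathbf u$,
\[
r_t(U)\le\E\,r_t\bigl(\mathcal L(\Bin(\mathbf u,\kappa))\bigr).
\]
\end{lemma}

\begin{proof}
Maintain two disjoint sets: a set $O$, initially $U$, and a union $G$ of initial segments of the lists, initially empty. While $O$ contains a battle of some class $c$, let $j$ be the first battle on list $c$ outside $G$. If $j\in O$, put $i=j$. Otherwise let $i$ be any member of $O$ in class $c$. Remove $i$ from $O$, and add $j$ to $G$ with probability $\kappa$, using a fresh coin.

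By Lemma~\ref{lem:exchange}, no step lowers the expectation of $r_t(O\cup G)$. Class $c$ is treated exactly $u_c$ times. At the end $O$ is empty and $G$ is distributed as $\mathcal L(\Bin(\mathbf u,\kappa))$.
\end{proof}

We can now assign a value to a profile. Let $\mathcal L_t$ refer to the lists arranged by label, and define
\[
\hat r_t(\mathbf k)=\E\,r_t\bigl(\mathcal L_t(\Bin(\mathbf k,\kappa^2))\bigr),
\qquad
\beta=\frac{1-\kappa}{8\log\bigl(K/(1-\kappa)\bigr)} .
\]
All values of $\hat r_t$ can be computed in $N^{O(K)}$ operations.

\begin{lemma}[Profiles suffice]\label{lem:profile}
Let $U,U'\subseteq\T\setminus\{t\}$ have profiles $\mathbf u$ and $\mathbf k$.
\begin{enumerate}[leftmargin=*,label=(\roman*)]
\item If $\mathbf k\le(1+\beta)\mathbf u$, then $\hat r_t(\mathbf k)\ge\kappa\,r_t(U)$.
\item If $U''$ retains each member of $U'$ independently with probability $\kappa^3$, then $\E r_t(U'')\ge\hat r_t(\mathbf k)$.
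\end{enumerate}
\end{lemma}

\begin{proof}
(i) Generate $\Bin(\mathbf k,\kappa^2)$ as $\Bin(\mathbf b,\kappa)$ with $\mathbf b=\Bin(\mathbf k,\kappa)$. Given any $\mathbf b\le\mathbf u$, monotonicity and Lemma~\ref{lem:replace} show that the conditional expectation of $r_t$ is at least $r_t(U)$. Since $r_t\ge0$, it suffices to show that $\Pr(\mathbf b\le\mathbf u)\ge\kappa$.

If $k_c\le u_c$, then $b_c\le u_c$. Otherwise $1\le k_c-u_c\le\beta k_c$, so $k_c\ge1/\beta$. The event $b_c>u_c$ then requires fewer than $\beta k_c$ failures, which is less than half the expected number $(1-\kappa)k_c$. By the Chernoff bound, its probability is at most $\exp[-(1-\kappa)k_c/8]\le(1-\kappa)/K$. Summing over classes proves the claim.

(ii) Choose new lists that begin with the members of $U'$ in uniformly random order, independently of everything else. Apply Lemma~\ref{lem:replace} with these lists to each realization of $\mathcal L_t(\Bin(\mathbf k,\kappa^2))$. The resulting initial segments have lengths $\Bin(\mathbf k,\kappa^3)$, so their union is distributed as $U''$.
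\end{proof}

\subsection{Constructing the schedule}

\begin{proof}[Proof of Theorem~\ref{thm:scheme}]
\emph{The algorithm.} For a class with $N_c$ members, put $m_0=0$ and
\[
m_{j+1}=\min\bigl\{N_c,\lfloor(1+\beta)m_j\rfloor+1\bigr\}
\]
until $N_c$ is reached. Reserve blocks of sizes $m_1-m_0,\ m_2-m_1,\ldots$ for this class, counted backward from the end of the contest. A \emph{pattern} is an interleaving of these $K$ sequences of blocks. There are at most $R=K(2+\log_{1+\beta}N)$ blocks in all, and hence at most $K^R$ patterns. This number is polynomial in $N$.

The pattern determines the profile $\mathbf k_t$ of the hidden set of a battle $t$ placed in any given block of its class, regardless of where other battles are placed. Filling the blocks to maximize $\sum_t\hat r_t(\mathbf k_t)$ is therefore an assignment problem. Solve it for every pattern and keep the best solution, with value $\hat R$. Finally, move each battle independently with probability $1-\kappa^3$ to one additional opening block, and discard empty blocks.

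A battle stays in place with probability $\kappa^3$. If it does, each member of its hidden set remains hidden independently with probability $\kappa^3$. By Lemma~\ref{lem:profile}(ii) and $r_t\ge0$, the expected gain is at least $\kappa^3\hat R$.

\emph{Comparison with an optimal order.} Fix an optimal order, and let $\mathbf u_t$ be the profile of the hidden set of $t$ in it. Within each class, number the battles backward from the end, and put those numbered $m_j+1,\ldots,m_{j+1}$ into block $j+1$ of the class. Arrange all blocks by the position of their latest member in the optimal order. This is one of the schedules over which the algorithm optimizes.

We claim that $\mathbf k_t\le(1+\beta)\mathbf u_t$ in this schedule. If $t$ is in block $j+1$ of its own class $c$, then $u_{t,c}\ge m_j$ and $k_{t,c}=m_{j+1}-1\le(1+\beta)m_j$. Now let $c$ be another class with $k_{t,c}>0$, and let its blocks $1,\ldots,j+1$ be those that follow the block of $t$. The latest member of block $j+1$ follows $t$ in the optimal order. Hence $u_{t,c}\ge m_j+1$, while $k_{t,c}=m_{j+1}\le(1+\beta)(m_j+1)$. This proves the claim.

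Lemma~\ref{lem:profile}(i) now gives $\hat R\ge\kappa(TE^{\mathrm{fix}}-TE^{\mathrm{sim}})$. The theorem follows because $\kappa^4\ge1-\eta$.
\end{proof}

After the opening round, each round of the schedule groups battles with similar odds, and the rounds of each class shrink geometrically toward the end. Remark~\ref{rem:rounds} shows that logarithmically many rounds can be necessary.

\section{Large Contests}\label{sec:large}

We now return to the adaptive benchmark. Throughout this section $\mu_t\in[\epsilon,1-\epsilon]$ for a fixed $\epsilon>0$. The letters $c$ and $C$ denote positive constants that may change from line to line. They depend only on $\epsilon$ and, where it appears, on $\rho$.

Let $\psi$ be the standard normal density. We use Platonov's local limit theorem \citep[see][Section~2]{pitman}: any sum $R$ of independent Bernoulli variables with variance $s>0$ satisfies
\begin{equation}\label{eq:llt}
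\sup_{k\in\mathbb Z}\Bigl|\sqrt s\,\Pr(R=k)-\psi\Bigl(\frac{k-\E R}{\sqrt s}\Bigr)\Bigr|\le\frac{C}{\sqrt s}.
\end{equation}
In particular, $q_U(k)\le C(1+|U|)^{-1/2}$ for every $U$ and $k$.

For a sequential design, let $t_\ell$ be the battle played at step $\ell$. Let $\F_\ell$ be generated by the device and the first $\ell-1$ outcomes, so that $t_\ell$ is $\F_\ell$-measurable. Put
\[
D=\{X_\T=n\},\qquad M_\ell=\Pr(D\mid\F_\ell).
\]
The martingale $M_\ell$ measures how close the contest is. If $U$ is the set of battles left after $t_\ell$, and $A$ has $n-k$ wins before step $\ell$, then
\begin{equation}\label{eq:pM}
p_{t_\ell}=q_U(k),\qquad M_\ell=(1-\mu_{t_\ell})q_U(k)+\mu_{t_\ell}q_U(k-1)\ge\epsilon\,p_{t_\ell}.
\end{equation}

\subsection{Positive battle prizes}

\begin{theorem}[Vanishing loss]\label{thm:smooth}
Suppose every $f_t''$ is Lipschitz on $[0,1]$ with constant $L$. Then output $TE^{\mathrm{ind}}$ under the index design satisfies
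\[
0\le TE^{\mathrm{ad}}-TE^{\mathrm{ind}}\le CL\,\frac{\log N}{\sqrt N}.
\]
In particular, fix any technology, a team prize, and a finite list of battle types with positive battle prizes. The loss from the index design tends to zero uniformly over contests composed of $N$ battles of these types.
\end{theorem}

\begin{proof}
In a sequential design, $p_{t_\ell}^2\le C/(N-\ell+1)$. By~\eqref{eq:pM}, also $\E p_{t_\ell}\le\Pr(D)/\epsilon\le C/\sqrt N$. Hence
\[
\sum_t\E p_t^3\le\frac C{\sqrt N}\sum_{\ell=1}^N\frac1{N-\ell+1}\le C\,\frac{\log N}{\sqrt N}.
\]
By Lemma~\ref{lem:reduction}, this bound holds for every design. Replacing each $f_t$ by its second-order Taylor polynomial at zero changes~\eqref{eq:TE} by at most $(L/6)\sum_t\E p_t^3$. The proof of Theorem~\ref{thm:index} applies to arbitrary quadratic responses, so the index design maximizes the modified objective. This proves the inequality.

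By Lemma~\ref{lem:battle}, $\phi_t$ is a finite linear combination of functions $v\mapsto\Gamma(zv)$ with $z>0$. It is therefore three times continuously differentiable on $\mathbb R_{++}$. A finite list of battle types with $\pi_t>0$ thus admits common constants $\epsilon$ and $L$.
\end{proof}

The loss in Theorem~\ref{thm:smooth} is summed over all battles, and a wrong order can lose a nonvanishing amount (Remark~\ref{rem:value}). No global curvature is assumed. Under an S-shaped technology, battles whose response is locally concave are played together at the start, where they receive no information and supply it to all the others.

\subsection{Power technologies without battle prizes}

Now let $\gamma(y)=y^\rho$ with $\rho>1$, and let $\pi_t=0$. All incentives come from the team prize, and $f_t(p)=w_tp^\rho$ for some $w_t>0$. For $\rho\ne2$ the curvature at zero is zero or infinite, so we use the index
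\[
I_t=w_t/\sigma_t^2 .
\]
It ranks battles as $f_t''(p)/\sigma_t^2$ does at any common $p>0$, and it agrees with Definition~\ref{def:index} when $\rho=2$. Call a sequence of contests with $N\to\infty$ \emph{regular} if, for some $\epsilon>0$,
\[
\mu_t\in[\epsilon,1-\epsilon],\qquad \min_tw_t\ge\epsilon\max_tw_t,\qquad \frac1N\sum_t\mu_t\to\frac12 .
\]
The last condition allows any expected lead of order $o(N)$, including leads that make one team almost certain to win.

\begin{theorem}[The threshold $\rho=3$]\label{thm:power}
Let $\rho>1$, and let $TE^{\mathrm{ind}}$ be output under increasing index order. Then $TE^{\mathrm{ind}}/TE^{\mathrm{ad}}\to1$ along every regular sequence if and only if $\rho\le3$. For each $\rho>3$ there is a regular sequence with $\limsup TE^{\mathrm{ind}}/TE^{\mathrm{fix}}<1$.
\end{theorem}

\begin{proof}
The proof is in Appendix~\ref{app:power}.
\end{proof}

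The proof measures time by the outcome variance still to be resolved. On this clock, the moments of $M$ are asymptotically the same under all sequential designs, however they react to results. A battle uses $\sigma_t^2$ units of time and produces at the rate $I_tM^\rho$. Since $M^\rho$ is a submartingale, high indices belong at the end. The threshold arises because, in a balanced contest, a battle with $m$ successors yields output of order $N^{-1/2}(1+m)^{(1-\rho)/2}$. The sum over $m$ diverges exactly when $\rho\le3$. For larger $\rho$, a bounded number of final battles produce most of the output, and the skewness effect of Theorem~\ref{thm:hard} does not average out.

\begin{remark}[The value of an order]\label{rem:value}
Equation~\eqref{eq:ordervalue} in the Appendix evaluates every order asymptotically. Suppose $\rho=2$ and $\sum_t\mu_t=N/2+o(\sqrt N)$. Let $I(\tau)$ be the index of the battle in progress once a fraction $\tau$ of the total variance has been resolved. The formula becomes
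\[
TE=\frac{1+o(1)}{2\pi}\int_0^1\frac{I(\tau)}{\sqrt{1-\tau^2}}\,d\tau .
\]
If two types with fixed indices $I<I'$ each carry half of the variance, reversing the index order loses $(I'-I)/12+o(1)$. By the proof of Theorem~\ref{thm:smooth}, the same loss arises there for two types with positive indices.
\end{remark}

\begin{remark}[The number of rounds]\label{rem:rounds}
Let $\rho=3$, and let all battles have $\mu_t=1/2$ and $w_t=1$. A battle with $m$ hidden battles yields $\E p_t^3\le C(m+1)^{-1}N^{-1/2}$, and its block has at most $m+1$ members. Every block therefore yields $O(N^{-1/2})$. By~\eqref{eq:ordervalue}, an order yields at least $cN^{-1/2}\log N$. Any fixed positive fraction of the gain thus requires a number of blocks of order $\log N$, as in Theorem~\ref{thm:scheme}.
\end{remark}

\section{Extensions}\label{sec:extensions}

\subsection{Other victory rules}

Suppose the members of $A$ receive $V\,\Xi(X_1,\ldots,X_N)$ and those of $B$ receive $V(1-\Xi)$, where $\Xi:\{0,1\}^N\to[0,1]$ is nondecreasing. This covers weighted battles, head starts, and two-tier majorities. Lemma~\ref{lem:reduction} holds with $p_t$ equal to the conditional expectation of the increment in $\Xi$ from winning battle $t$.

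Theorem~\ref{thm:index} holds for every such rule, with the same index. To see this, condition on the history before two adjacent battles $i$ and $j$. The expectation of $\Xi$ given their outcomes has the form $c_0+c_iX_i+c_jX_j+c_{ij}X_iX_j$. Then $p_j=c_j+c_{ij}X_i$ if $j$ follows $i$, and $p_j=c_j+c_{ij}\mu_i$ otherwise, and symmetrically for $i$. This gives~\eqref{eq:quadswap} with $c_{ij}$ in place of $P_1-P_0$, and the rest of the proof is unchanged. Under a quadratic technology, one order is therefore optimal for all voting weights at once.

\subsection{Early stopping and other component contests}

If $\pi_t=0$ for all $t$, a battle played in a sequential design after the contest is decided has no output. Cancelling such battles changes nothing else. Our comparisons of sequential designs without battle prizes therefore apply to best-of-$N$ contests that stop once a team has a majority.

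Theorems~\ref{thm:index} and~\ref{thm:scheme}, the inequality in Theorem~\ref{thm:smooth}, and the positive part of Theorem~\ref{thm:power} use the component battles only through $\mu_t\in(0,1)$ and $f_t$. They therefore apply to the continuous ability distributions and to the degree-zero contest success functions with a unique equilibrium outcome treated in \citet[Propositions 5 and 6]{cglw}, whenever $\mu_t\in(0,1)$.

\section{Conclusion}\label{sec:conclusion}

A battle's place in the schedule should reflect how much output it gains from information relative to how much information it supplies. The ratio of curvature to variance captures this trade-off exactly under quadratic technologies, and asymptotically in two broad classes of large contests. In these cases the designer loses nothing, or nothing in the limit, by announcing the calendar in advance. Other convex technologies admit no exact index, but with bounded odds a near-optimal schedule with few rounds can be computed in polynomial time.

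The guarantee in Theorem~\ref{thm:scheme} is relative to the best fixed schedule, and its running time depends on the number of odds bands. We do not know whether that dependence can be removed, or whether the best adaptive design can be approximated equally well for an arbitrary convex technology.

\clearpage
\appendix
\section*{Appendix}

\section{Proof of Theorem~\ref{thm:hard}}\label{app:hard}

Since $\gamma$ is not quadratic, there is $y_0>0$ with $\Gamma'''(y_0)\ne0$. Since $\Gamma''\ge0$ everywhere, this forces $\Gamma''(y_0)>0$. Set $V=1$. All abilities below are known.

\subsection{Parts 1 and 2}

Choose $b>0$ such that $\Gamma'''$ has no zero on $[y_0,y_0+b]$. Give battle $i$ the abilities $(b,2b)$ and battle $j$ the abilities $(2b,b)$, each with prize $y_0/b$. Then $\mu_i=1/4$ and $\mu_j=3/4$, and both battles have the response $f(p)=\frac32\Gamma(y_0+bp)$. Let
\[
\Delta=J_f(\tfrac14;0,1)-J_f(\tfrac34;0,1)
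=\tfrac12f(0)-f(\tfrac14)+f(\tfrac34)-\tfrac12f(1).
\]
This is $-3/32$ times the third divided difference of $f$ at $0,\frac14,\frac34,1$. Hence $\Delta=-f'''(x)/64\ne0$ for some $x\in(0,1)$.

Let the third battle $k$ have no battle prize, with $\mu_k=1/4$ in one contest and $\mu_k=3/4$ in the other. Scale its abilities down until $f_k(1)<|\Delta|/4$. Moving $k$ to the front of any order weakly raises the output of $i$ and $j$, so it costs less than $|\Delta|/4$.

With $k$ first, Lemma~\ref{lem:swap} shows that the advantage of $(i,j)$ over $(j,i)$ is $\Delta$ if $X_k=0$ and $-\Delta$ if $X_k=1$. Its expectation is $\Delta/2$ in one contest and $-\Delta/2$ in the other. This proves part~1. Choosing the order of $i$ and $j$ after observing $X_k$ gains $|\Delta|/4$ over the better order that starts with $k$. It therefore beats every order, which proves part~2.

\subsection{Part 3}

We reduce from \textsc{Partition}, which is NP-complete \citep{karp}: given positive integers $a_1,\ldots,a_m$ with sum $W$, decide whether some subset sums to $W/2$. We may assume that $m\ge2$ and $\max a_i\le2\min a_i$. Indeed, replacing the input by $W+a_1,\ldots,W+a_m$ together with $m$ copies of $W$ preserves the answer.

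Take $y_0$ as in the definition of a computable technology, and put
\[
\chi=\frac{\Gamma'''(y_0)}{3\Gamma''(y_0)}\neq0,\qquad
\varepsilon=\bar c\,W^{-4},\qquad \delta=\varepsilon^3,
\]
where $\bar c>0$ is a sufficiently small rational constant. Constants in $O(\cdot)$ depend only on $\gamma$ and $y_0$. The symbol $\const$ denotes any quantity that is the same for all orders being compared.

\emph{Step 1: winning probabilities.} The contest has $2m+1$ battles, so $n=m$. There are $m$ \emph{items} $i=1,\ldots,m$ with $\mu_i=\varepsilon a_i/W$, and one \emph{special} battle $0$ with $\mu_0=1/2$. Together these form the \emph{core}. The other $m$ battles are \emph{openers}, each with winning probability $m/(m+z)$, where $z=1$ if $\chi<0$ and $z=2$ if $\chi>0$. The odds of any two items differ by a factor of at most $2/(1-\varepsilon)<e$, so there are three odds bands.

Let $O$ be the number of openers that $A$ loses, and let $h_j=\Pr(O=j)$. Then
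\[
e^{-2}\le h_0\le1,\qquad h_1=zh_0,\qquad h_2=z^2\,\frac{m-1}{2m}\,h_0 .
\]
Define
\[
H=h_0+h_1,\qquad Q=\frac{h_0(2h_0-h_1-h_2)}{2H}.
\]
If $z=1$ then $Q\ge h_0/8$, and if $z=2$ then $Q\le-h_0/6$. In both cases $\chi Q$ is negative and bounded away from zero.

\emph{Step 2: abilities and prizes.} Step 4 specifies numbers $\alpha_t=O(\sigma_t^2)$ for the core battles. Let $b_t$ be a rational number within relative error $\delta^2$ of
\[
\delta\sqrt{\frac{\sigma_t^2+\delta\alpha_t}{1+2\mu_t}} .
\]
Give core battle $t$ the abilities $(b_t,b_t/(2\mu_t))$ and the prize $y_0/b_t$. By Lemma~\ref{lem:battle}, its winning probability is exactly $\mu_t$, and $f_t(p)=(1+2\mu_t)\Gamma(y_0+b_tp)$. Because $\Gamma$ is four times continuously differentiable, $f_t(p)$ equals an affine function of $p$ plus
\begin{equation}\label{eq:taylor}
\frac{\Gamma''(y_0)}2\Bigl[\delta^2\sigma_t^2p^2+\delta^3(\alpha_tp^2+\beta_tp^3)+O(\delta^4\sigma_t^2)\Bigr],
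\qquad
\beta_t=\frac{\chi\sigma_t^3}{\sqrt{1+2\mu_t}} .
\end{equation}
Give each opener the abilities $(b(m+z)/(2z),b)$ and the prize $y_0/b$, where $b=\delta^2/m$. Its winning probability is $m/(m+z)$, and its response is within $O(b^2)$ of an affine function.

By~\eqref{eq:TE}, affine terms contribute the same output under every order. Moving the openers to the front, without changing the order of the core, therefore changes their output by $O(\delta^4)$. It weakly raises the output of the core. Among orders with the openers first, the sum of $\sigma_t^2\E p_t^2$ over the core is constant, by~\eqref{eq:quadswap} with equal indices. The core variances sum to less than one. Hence~\eqref{eq:taylor} shows that the core sequence of any optimal order maximizes
\[
\Phi=\sum_{t=0}^m\bigl(\alpha_t\E p_t^2+\beta_t\E p_t^3\bigr)
\]
to within $O(\delta)$, where $\Phi$ is always evaluated with the openers first.

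\emph{Step 3: moments of pivotality.} Let $S$ be the set of items before the special battle and $T$ the set after it. Put
\[
x=\sum_{i\in S}\mu_i,\qquad y=\sum_{i\in T}\mu_i=\varepsilon-x,\qquad
x_2=\sum_{i\in S}\mu_i^2,\qquad y_2=\sum_{i\in T}\mu_i^2 .
\]
The special battle is pivotal when $O=X_S+X_T$, so
\[
\E p_0^k=\sum_{j\ge0}\Pr(O-X_S=j)\,q_T(j)^k .
\]
Let $k\in\{2,3\}$ and $\bar h=h_0-2h_1+h_2$. The two factors of the term $j=0$ are
\begin{align*}
\Pr(O=X_S)&=h_0+(h_1-h_0)x+\tfrac12\bar h\,(x^2-x_2)+O(\varepsilon^3),\\
q_T(0)^k&=1-ky+\tfrac12(k^2y^2-ky_2)+O(\varepsilon^3).
\end{align*}
The term $j=1$ equals $h_1y^2+O(\varepsilon^3)$ if $k=2$, and is $O(\varepsilon^3)$ if $k=3$. The other terms sum to $O(\varepsilon^4)$. Substituting $x=\varepsilon-y$ and $x_2=\const-y_2$ gives
\begin{equation}\label{eq:special}
\E p_0^k=\const-\bigl[h_1+(k-1)h_0\bigr]y+Q_ky^2+\sum_{i\in T}\ell_{ki}+O(\varepsilon^3),
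\end{equation}
where $Q_2=\frac12(h_0+4h_1+h_2)$, $Q_3=Q_2+\frac32h_0$, and
\[
\ell_{ki}=-\bigl[\bar h+k(h_1-h_0)\bigr]\varepsilon\mu_i+\tfrac12(\bar h-kh_0)\mu_i^2=O(\varepsilon\mu_i).
\]

For an item $i$, the event $D_i$ coincides with $\{O=X_0\}$ unless $A$ wins another item, which has probability at most $\varepsilon$. Thus $p_i$ is within $\varepsilon$ in mean absolute value of the conditional probability of $\{O=X_0\}$. That probability is $\frac12\mathbf 1\{O\le1\}$ for $i\in S$ and $\mathbf 1\{O=X_0\}$ for $i\in T$. Therefore
\begin{equation}\label{eq:items}
\E p_i^2=\frac H4+\frac H4\mathbf 1\{i\in T\}+O(\varepsilon),\qquad
\E p_i^3=\frac H8+\frac{3H}8\mathbf 1\{i\in T\}+O(\varepsilon).
\end{equation}

\emph{Step 4: choice of the coefficients.} Let $\lambda=1+h_0/H$. Then $\lambda H=h_1+2h_0$ and $Q_3-\lambda Q_2=Q$. Set
\[
\alpha_0=-\lambda\beta_0,\qquad
\alpha_i=-\frac32\beta_i-\frac{4\beta_0}H\bigl(\ell_{3i}-\lambda\ell_{2i}+Q\varepsilon\mu_i\bigr),\quad i=1,\ldots,m.
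\]
These numbers do not depend on the order. We have $\alpha_0=O(1)$ and $|\alpha_i|+|\beta_i|=O(\sqrt\varepsilon\,\mu_i)$, as Step 2 requires. Only $O(\log W)$ digits of $\chi$ and of the square roots are needed to compute the $b_t$, so the contest can be constructed in polynomial time.

Insert~\eqref{eq:special} and~\eqref{eq:items} into $\Phi$. The choice of $\alpha_0$ cancels the terms $[h_1+(k-1)h_0]y$. The choice of the $\alpha_i$ cancels the terms $\ell_{ki}$ and adds $-\beta_0Q\varepsilon y$. The errors in~\eqref{eq:items} contribute $O(\varepsilon^{5/2})$ in total. Hence
\[
\Phi=\const+\beta_0Q\Bigl(y-\frac\varepsilon2\Bigr)^2+O(\varepsilon^{5/2}).
\]
The coefficient $\beta_0Q=\chi Q/(8\sqrt2)$ is negative and bounded away from zero.

Suppose the \textsc{Partition} instance has a solution. Then some order has $y=\varepsilon/2$. By Step 2, every optimal order satisfies $(y-\varepsilon/2)^2=O(\varepsilon^{5/2})$, that is,
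\[
\Bigl(\sum_{i\in T}a_i-\frac W2\Bigr)^2=O(W^2\sqrt\varepsilon)=O(\sqrt{\bar c}).
\]
For small $\bar c$ this is less than $1/4$, so $\sum_{i\in T}a_i=W/2$. The instance therefore has a solution if and only if the items after the special battle in an optimal order form one. \qed

\section{Proof of Theorem~\ref{thm:power}}\label{app:power}

Fix a regular sequence and normalize $\min_tw_t=1$, so that $4\le I_t\le C$. Throughout, $N$ is large.

\subsection{The variance clock}

Let $\Sigma=\sum_t\sigma_t^2$, and fix a sequential design. For $s\in(0,\Sigma]$, let $\ell(s)$ be the first step after which the unplayed battles have total variance less than $s$. This is a stopping time, because $t_\ell$ is $\F_\ell$-measurable. At the start of step $\ell(s)$, the unplayed variance lies in $[s,s+\frac14]$. Write $t(s)$, $p(s)$, and $M(s)$ for the battle, its pivotality, and the value of $M_\ell$ at that step. Battle $t$ occupies an interval of length $\sigma_t^2$ on this clock, so
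\begin{equation}\label{eq:clock}
TE=\int_0^\Sigma\E\bigl[I_{t(s)}\,p(s)^\rho\bigr]\,ds .
\end{equation}
Let $I^*(s)$ be the value of $I_{t(s)}$ under the index order.

\begin{lemma}[Rearrangement]\label{lem:rearrange}
Every sequential design satisfies
\[
\int_0^\Sigma\E\bigl[I_{t(s)}M(s)^\rho\bigr]\,ds\le\int_0^\Sigma I^*(s)\,\E M(s)^\rho\,ds ,
\]
where $M$ refers to the given design on both sides.
\end{lemma}

\begin{proof}
Fix $a>0$. Let $U=\{t:I_t>a\}$, with total variance $\Sigma_U$. For $s\in(0,\Sigma_U]$, let $\ell_U(s)$ be the first step after which the unplayed members of $U$ have total variance less than $s$. This is a stopping time, and $\ell_U(s)\le\ell(s)$. Since $M_\ell^\rho$ is a submartingale, optional stopping gives
\[
\E\sum_{\ell:\,t_\ell\in U}\sigma_{t_\ell}^2M_\ell^\rho
=\int_0^{\Sigma_U}\E M_{\ell_U(s)}^\rho\,ds
\le\int_0^{\Sigma_U}\E M(s)^\rho\,ds .
\]
Integrate over $a$, noting that $s\le\Sigma_U$ exactly when $I^*(s)>a$.
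\end{proof}

It remains to show that $\E M(s)^\rho$ hardly depends on the design. Choose $\theta$ so that the probabilities $\tilde\mu_t=\mu_te^\theta/(1-\mu_t+\mu_te^\theta)$ sum to $n$. Their sum is increasing in $\theta$, with derivative at least $cN$ on $[-1,1]$. Regularity therefore gives $\theta\to0$, and
\begin{equation}\label{eq:tilt}
\tilde\mu_t-\mu_t=\theta\sigma_t^2\bigl(1+O(|\theta|)\bigr),\qquad
\tilde\mu_t(1-\tilde\mu_t)=\sigma_t^2\bigl(1+O(|\theta|)\bigr).
\end{equation}
Define $g(s)=1+(\rho-1)(1-s/\Sigma)\in[1,\rho]$ and
\[
\omega(s)=\Pr(D)(1+s)^{(1-\rho)/2},\qquad
\Lambda(s)=\omega(s)\,\frac{\psi(0)^{\rho-1}}{\sqrt{g(s)}}\exp\Bigl(-\frac{(\rho-1)\theta^2s}{2g(s)}\Bigr).
\]
Neither function depends on the design.

\begin{lemma}[Invariance of the clock]\label{lem:clock}
Let $\rho>1$.
\begin{enumerate}[leftmargin=*,label=(\roman*)]
\item For every sequential design and every $s\in(0,\Sigma]$, we have $\E M(s)^\rho\le C\omega(s)e^{-c\theta^2s}$.
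\item For any sequence of sequential designs and any $s=s_N\in(0,\Sigma]$ with $s\to\infty$ and $\theta^2s$ bounded,
\[
\E M(s)^\rho=\Lambda(s)+o(\omega(s)),\qquad \E\bigl|p(s)^\rho-M(s)^\rho\bigr|=o(\omega(s)).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For $s<1$, part (i) follows from $\E M(s)^\rho\le\E M(s)=\Pr(D)$. Assume $s\ge1$.

\emph{A change of measure.} Let $\tPr$ and $\tE$ refer to the same design with independent outcomes of means $\tilde\mu_t$. Write $X=X_\T$, $\F=\F_{\ell(s)}$, $M=M(s)$, and $\tilde M=\tPr(D\mid\F)$. The likelihood ratio of the two measures is proportional to $e^{\theta X}$, which is constant on $D$. The measures thus agree conditionally on $D$, and
\begin{equation}\label{eq:change}
\E M^\rho=\E\bigl[\mathbf 1_DM^{\rho-1}\bigr]=\frac{\Pr(D)}{\tPr(D)}\,\tE\bigl[\tilde M\,M^{\rho-1}\bigr].
\end{equation}
By~\eqref{eq:llt} and~\eqref{eq:tilt}, $\sqrt\Sigma\,\tPr(D)\to\psi(0)$. Put
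\[
z=\frac{n-\E[X\mid\F]}{\sqrt s},\qquad \tilde z=\frac{n-\tE[X\mid\F]}{\sqrt s}.
\]
Then $\sqrt s\,(z-\tilde z)$ is the sum of $\tilde\mu_t-\mu_t$ over unplayed battles. By~\eqref{eq:tilt}, $|z-\tilde z|\ge c|\theta|\sqrt s$. Under the hypotheses of (ii), $z-\tilde z=\theta\sqrt s+o(1)$ uniformly over histories.

\emph{Two bounds.} First, for every integer $j$,
\begin{equation}\label{eq:gauss}
\sqrt s\,\tPr(X=n+j\mid\F)\le Ce^{-c(\tilde z+j/\sqrt s)^2},\qquad \sqrt s\,M\le Ce^{-cz^2}.
\end{equation}
To see this, split the unplayed battles, whose number is of order $s$, into two halves. If the total deviates from its conditional mean by $\Delta$, one half deviates by at least $|\Delta|/2$. By Hoeffding's inequality this has probability at most $2e^{-c\Delta^2/s}$. The other half must then take one prescribed value, which has probability at most $C/\sqrt s$ by~\eqref{eq:llt}.

Second, let $\nu_N$ be $\sqrt{\Sigma/s}$ times the law of $\tilde z$ under $\tPr$. Then
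\begin{equation}\label{eq:unit}
\nu_N([y,y+1])\le C\qquad\text{for every }y\in\mathbb R .
\end{equation}
Indeed, suppose $\tilde z\in[y,y+1]$. By Chebyshev's inequality, with conditional probability at least $1/2$, the total $X$ lies in an interval of length $C\sqrt s$ that depends only on $y$. By~\eqref{eq:llt}, that interval has unconditional probability at most $C\sqrt{s/\Sigma}$.

\emph{Part (i).} Since $z^2+\tilde z^2\ge\frac12(z-\tilde z)^2\ge c\theta^2s$, the bounds~\eqref{eq:gauss} give
\[
\tilde M\,M^{\rho-1}\le Cs^{-\rho/2}e^{-c\theta^2s}e^{-c\tilde z^2}.
\]
By~\eqref{eq:unit}, $\tE e^{-c\tilde z^2}\le C\sqrt{s/\Sigma}$. Substituting in~\eqref{eq:change} proves (i).

\emph{Part (ii).} It suffices to prove the claims along a further subsequence of any given subsequence. By~\eqref{eq:unit}, we may assume that $s/\Sigma\to u\in[0,1]$, that $\theta\sqrt s\to\zeta$, and that $\nu_N$ converges vaguely to a measure $\nu$. Fix $y\in\mathbb R$ and let $j=\lfloor y\sqrt s\rfloor$. The law of the final score does not depend on the design, and
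\[
\sqrt\Sigma\,\tPr(X=n+j)=\sqrt{\Sigma/s}\;\tE\bigl[\sqrt s\,\tPr(X=n+j\mid\F)\bigr].
\]
By~\eqref{eq:llt}, the left side tends to $\psi(y\sqrt u)$, and the expression in brackets equals $\psi(\tilde z+y)+o(1)$ uniformly over histories. By~\eqref{eq:gauss} and~\eqref{eq:unit}, the contribution of large $|\tilde z|$ to the right side is uniformly small. Passing to the limit gives $\int\psi(x+y)\,\nu(dx)=\psi(y\sqrt u)$, or equivalently
\[
\int e^{-xy}\,\frac{\psi(x)}{\psi(0)}\,\nu(dx)=e^{(1-u)y^2/2}\qquad\text{for every }y\in\mathbb R.
\]
By uniqueness of Laplace transforms, $\psi(x)\nu(dx)/\psi(0)$ is the normal law with mean zero and variance $1-u$, a point mass if $u=1$.

Uniformly over histories, $\sqrt s\,\tilde M=\psi(\tilde z)+o(1)$ and $\sqrt s\,M=\psi(\tilde z+\zeta)+o(1)$. The same passage to the limit in~\eqref{eq:change} yields
\[
\frac{\E M^\rho}{\omega(s)}\longrightarrow\int\psi(x+\zeta)^{\rho-1}\frac{\psi(x)}{\psi(0)}\,\nu(dx)
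=\frac{\psi(0)^{\rho-1}}{\sqrt{\bar g}}\exp\Bigl(-\frac{(\rho-1)\zeta^2}{2\bar g}\Bigr),
\]
where $\bar g=1+(\rho-1)(1-u)$. This is also the limit of $\Lambda(s)/\omega(s)$.

Finally, \eqref{eq:llt} and~\eqref{eq:pM} give $|p(s)-M|\le C\min\{M,1/s\}$. Let $a=\min\{1,\rho-1\}$. Using $p(s)\le M/\epsilon$ and $M\le C/\sqrt s$,
\[
|p(s)^\rho-M^\rho|\le CM^{\rho-1}M^{1-a}s^{-a}\le CM\,s^{(1-\rho)/2}s^{-a/2}.
\]
Taking expectations completes the proof, since $\E M=\Pr(D)$.
\end{proof}

\subsection{Optimality for $\rho\le3$}

Let $h=\min\{\Sigma,\theta^{-2}\}$, so that $h\to\infty$, and let $\Omega=\int_0^h\omega(s)\,ds$. We claim that, uniformly over sequential designs,
\begin{equation}\label{eq:L1}
\int_0^\Sigma\Bigl(\bigl|\E M(s)^\rho-\Lambda(s)\bigr|+\E\bigl|p(s)^\rho-M(s)^\rho\bigr|\Bigr)ds=o(\Omega).
\end{equation}
By Lemma~\ref{lem:clock}(i) and~\eqref{eq:pM}, the integrand is at most $C\omega(s)e^{-c\theta^2s}$. Fix $R>1$ and split $(0,\Sigma]$ into three ranges.
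\begin{itemize}[leftmargin=*]
\item The range $s\le\log h$ contributes at most $C\int_0^{\log h}\omega$. This is $o(\Omega)$ because $\rho\le3$. At $\rho=3$ the ratio is of order $\log\log h/\log h$.
\item On $\log h<s\le Rh$, the integrand is $o(\omega(s))$ uniformly, because Lemma~\ref{lem:clock}(ii) holds along arbitrary sequences. Since $\omega$ is decreasing, $\int_0^{Rh}\omega\le R\Omega$. This range contributes $o(\Omega)$.
\item The range $s>Rh$ is empty unless $h=\theta^{-2}$. It then contributes at most $C\omega(h)he^{-cR}\le C\Omega e^{-cR}$.
\end{itemize}
Letting $N\to\infty$ and then $R\to\infty$ proves~\eqref{eq:L1}.

On $(0,h]$ we have $\Lambda\ge c\,\omega$, so $\int_0^\Sigma\Lambda\ge c\,\Omega$. Under any order, $I_{t(s)}$ is deterministic, and \eqref{eq:clock} and~\eqref{eq:L1} give
\begin{equation}\label{eq:ordervalue}
TE=(1+o(1))\int_0^\Sigma I_{t(s)}\Lambda(s)\,ds .
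\end{equation}
Under any sequential design, \eqref{eq:clock}, \eqref{eq:L1}, and Lemma~\ref{lem:rearrange} give
\[
TE\le\int_0^\Sigma I^*(s)\Lambda(s)\,ds+o(\Omega)=(1+o(1))\,TE^{\mathrm{ind}} .
\]
By Lemma~\ref{lem:reduction}, the same bound holds for $TE^{\mathrm{ad}}$.

\subsection{Failure for $\rho>3$}

Define
\[
k(\mu)=\frac{1-\mu^\rho-(1-\mu)^\rho}{\mu(1-\mu)} .
\]
Then $k(\mu)\to\rho$ as $\mu\to0$, and $k(1/2)=4(1-2^{1-\rho})$. The latter is strictly concave in $\rho$ and equals $\rho$ at $\rho=2$ and $\rho=3$. It is therefore less than $\rho$ when $\rho>3$. Fix $\mu\in(0,1/2)$ with $k(\mu)>k(1/2)$.

Take $N-2$ battles with winning probability $1/2$ and index $1$. Add a battle $i$ with $\mu_i=1/2$ and $I_i=2$, and a battle $j$ with $\mu_j=\mu$ and a fixed index satisfying $2<I_j<2k(\mu)/k(1/2)$. By Lemma~\ref{lem:battle}, known abilities can produce any such winning probabilities and indices. The sequence is regular, and the index order ends with $(i,j)$.

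Team $A$ wins $n$ of the first $2n-1$ battles with probability $\binom{2n-1}{n}2^{1-2n}\ge c/\sqrt N$, and it wins $n-1$ of them with the same probability. In Lemma~\ref{lem:swap}, these events give $(P_0,P_1)=(1,0)$ and $(0,1)$, and all other events give $(0,0)$. Swapping the last two battles therefore raises output by
\[
\binom{2n-1}{n}2^{1-2n}\,\sigma_i^2\sigma_j^2\bigl[I_i\,k(\mu)-I_j\,k(1/2)\bigr],
\]
which is at least a fixed positive multiple of $N^{-1/2}$. On the other hand, \eqref{eq:pM}, \eqref{eq:clock}, and Lemma~\ref{lem:clock}(i) give $TE^{\mathrm{ind}}\le C\int_0^\infty\omega=O(N^{-1/2})$, because $\rho>3$. Hence $\limsup TE^{\mathrm{ind}}/TE^{\mathrm{fix}}<1$. \qed

\end{document}
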